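\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dist}{dist}

\title{Matzoh ball soup with rough or incomplete level surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om\subset\R^N$, $N\ge2$, be a domain with bounded boundary and $\pa\Om=\pa(\R^N\setminus\overline\Om)$. We study the equation $\pa_tu=\Delta\phi(u)$, either in $\Om$ with initial value $0$ and boundary value $1$, or in $\R^N$ with initial datum $\chi_{\Om^c}$. We prove that $\Om$ is radially symmetric as soon as a boundary component of a subdomain, nearest to $\pa\Om$, is a stationary level surface of $u$. No regularity of that component is assumed. This answers a question of Magnanini and Sakaguchi. For the Cauchy problem we show that any stationary set of Hausdorff dimension greater than $N-2$ suffices, and this bound is optimal. For the initial-boundary value problem the same holds when $\phi$ is analytic, unless $\Om$ is a tubular neighborhood of a stationary hypersurface.
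\end{abstract}

\section{Introduction}

Throughout the paper $N\ge2$, and $\Om$ is a domain in $\R^N$ whose boundary is nonempty, bounded, and satisfies
\begin{equation}\label{bdry}
\pa\Om=\pa\left(\R^N\setminus\overline\Om\right).
\end{equation}
We fix $\phi\in C^2(\R)$ with $\phi(0)=0$ and $0<\delta_1\le\phi'\le\delta_2$. We denote by $u$ the bounded solution of the initial-boundary value problem
\begin{equation}\label{ibvp}
\pa_tu=\Delta\phi(u)\ \mbox{ in }\Om\times(0,\infty),\qquad u=1\ \mbox{ on }\pa\Om\times(0,\infty),\qquad u=0\ \mbox{ on }\Om\times\{0\},
\end{equation}
or of the Cauchy problem
\begin{equation}\label{cauchy}
\pa_tu=\Delta\phi(u)\ \mbox{ in }\R^N\times(0,\infty),\qquad u=\chi_{\Om^c}\ \mbox{ on }\R^N\times\{0\}.
\end{equation}
As in \cite{MS4}, solutions are classical for $t>0$, are continuous up to the lateral boundary, and take their initial values in $L^1_{loc}$. They obey the comparison principle \cite[Theorem A.1]{MS3}.

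A set $\Gamma$ is \emph{stationary} if there is a function $a$ such that
\begin{equation}\label{stat}
u(x,t)=a(t)\quad\mbox{for all }x\in\Gamma\mbox{ and }t>0.
\end{equation}
We call $\Om$ \emph{radial} if it is invariant under the rotations about some point. By \eqref{bdry}, this means that $\Om$ is a ball, the exterior of a ball, or a spherical shell. We write $d(x)=\dist(x,\pa\Om)$.

We shall use the following extension of Varadhan's formula \cite{Va}, which does not need $\pa\Om$ to be bounded.

\begin{theoremA}[\cite{MS2,MS3}; see {\cite[Theorem A]{MS4}}]
Let $u$ solve \eqref{ibvp} or \eqref{cauchy}, and put $\Phi(s)=\int_1^s\phi'(\xi)\,d\xi/\xi$. Then $-4t\,\Phi(u(\cdot,t))\to d^2$ locally uniformly in $\Om$ as $t\to0^+$.
\end{theoremA}

Klamkin's problem \cite{Kl}, known as the Matzoh ball soup, was solved by Alessandrini \cite{A1,A2}: a bounded heat conductor all of whose isothermic surfaces are stationary is a ball. Magnanini and Sakaguchi \cite{MS1,MS2} showed that one surface is enough. In \cite{MS4} they removed the smoothness of $\pa\Om$ and obtained two results for a domain $D$ with $\overline D\subset\Om$. The first \cite[Theorem 1.1]{MS4} allows every $\phi$, but requires $D$ to be of class $C^1$ and every component of $\pa D$ to be stationary, with a common function $a$ if $D$ is bounded. The second \cite[Theorem 1.2]{MS4} needs only one component, but is confined to the heat equation and requires an interior cone condition. Hypotheses of these kinds remain in the later work known to us: $C^1$ regularity in \cite{CMS}, a cone or center of mass condition in \cite{MPeS}, and a cone condition in \cite{BMM}.

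Our first theorem contains both results of \cite{MS4} and assumes no regularity of $D$. It is new even for the heat equation in problem \eqref{ibvp}.

\begin{theorem}\label{main}
Let $u$ solve \eqref{ibvp} or \eqref{cauchy}. Let $D$ be a domain with bounded boundary and $\overline D\subset\Om$, and let $\Gamma$ be a connected component of $\pa D$ such that
\begin{equation}\label{nearest}
\dist(\Gamma,\pa\Om)=\dist(\pa D,\pa\Om).
\end{equation}
If $\Gamma$ is stationary, then $\Om$ is radial.
\end{theorem}

It was asked in \cite{MS4} whether $\pa\Om$ is a sphere when $D$ is bounded and the components of $\pa D$ are stationary with different functions $a$. A spherical shell containing a concentric shell $D$ shows that it need not be. By item (II) below, shells are the only exception.

\begin{corollary}\label{cor}
Let $u$ and $D$ be as in Theorem \ref{main}.
\begin{enumerate}[\rm (I)]
\item If $\pa D$ is stationary, then $\pa\Om$ is a sphere.
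\item If each component of $\pa D$ is stationary, then $\pa\Om$ is a sphere or a pair of concentric spheres. It is a sphere if $D$ is unbounded.
\end{enumerate}
\end{corollary}

In the next two theorems $\Gamma$ need not be closed, or even be a surface. We write $\dim$ for Hausdorff dimension. The bound $N-2$ cannot be lowered, since every domain of revolution has stationary spheres of dimension $N-2$.

\begin{theorem}\label{localibvp}
Let $\phi$ be real analytic on $(0,1)$ and let $u$ solve \eqref{ibvp}. Suppose that a set $\Gamma\subset\Om$ with $\dim\Gamma>N-2$ is stationary, and put $R=\dist(\Gamma,\pa\Om)$. Then either $\Om$ is radial, or $N\ge3$ and
\begin{equation}\label{tube}
\Om=\{x:\dist(x,\Sigma)<R\},\qquad R=\max_\Om d,
\end{equation}
for a closed, stationary, real analytic hypersurface $\Sigma$ that separates $\pa\Om$.

In particular, $\Om$ is radial if $\pa\Om$ is connected, if $\Om$ is unbounded, or if $R<\sup_\Om d$.
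\end{theorem}

\begin{theorem}\label{localcauchy}
Let $u$ solve \eqref{cauchy}. Suppose that $\Gamma\subset\R^N$ has $\dim\Gamma>N-2$ and that \eqref{stat} holds for all $t$ larger than some $T$. Then $\Om$ is radial, and $\Gamma$ lies on one sphere concentric with $\Om$.
\end{theorem}

In Theorem \ref{localcauchy} the set $\Gamma$ may meet $\pa\Om$. The case $\Gamma=\pa\Om$ was recently treated by Sakaguchi \cite{Sa2}, when $\pa\Om$ has a $C^2$ component and $\phi\in C^3$ has small second and third derivatives. For the heat equation one has an explicit kernel, and closely related results are in \cite{AQ,MPrS}. The point of Theorem \ref{localcauchy} is that $\phi$ is arbitrary.

Let us describe the proofs. For problem \eqref{ibvp} we follow the route of \cite{MS1}: we take a Laplace transform in time, derive an equation for the curvatures of $\Gamma$, and apply the following case of Aleksandrov's theorem.

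\begin{theoremB}[\cite{Alek}]
Let $R>0$. A closed connected embedded $C^2$ hypersurface whose principal curvatures satisfy $\kappa_j<1/R$ and $\prod_{j=1}^{N-1}(1-R\kappa_j)=\mathrm{const}$ is a sphere.
\end{theoremB}

Two new steps are needed. Lemma \ref{cusp} shows that a stationary set cannot bound a cusp, and so replaces the regularity assumptions. Lemma \ref{amp} gives the pointwise asymptotics of the transform, and so replaces the balance law of \cite{MS1}, which is a linear tool. Theorem \ref{localcauchy} is proved from the behavior of $u$ for large times instead. There we use a Dirichlet quotient in the manner of Agmon and Nirenberg \cite{AN}, and we end with a harmonic polynomial vanishing on the stationary set, as in the linear theory \cite{AQ}.

We expect the conclusion that $\Om$ is radial to hold in Theorem \ref{localibvp} for every $\phi$ and without exception, but we have not proved this. We do not know whether analyticity can be dropped, or whether \eqref{tube} can occur with $\Sigma$ not a sphere. For the heat equation, tubes were studied in \cite{Sa1}, where $\Sigma$ is shown to be a sphere if $N=3$ and its genus is not $1$.

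Theorem \ref{main} and its corollary are proved in Section \ref{s2}, Theorem \ref{localibvp} in Section \ref{s3}, and Theorem \ref{localcauchy} in Section \ref{s4}, which is independent of the others. The Appendix contains the asymptotic computation for Lemma \ref{amp}.

\section{Proof of Theorem \ref{main}}\label{s2}

By rescaling time we assume that $\phi'(0)=1$. Then $\Phi(s)-\log s$ is bounded on $(0,1]$, and Theorem A reads
\begin{equation}\label{var}
-4t\log u(\cdot,t)\to d^2\quad\mbox{locally uniformly in }\Om.
\end{equation}
Hence $d$ equals a constant $R>0$ on a given stationary set $\Gamma\subset\Om$. We put
$$
Z=\{x\in\Om:\ u(x,t)=a(t)\mbox{ for all }t>0\}.
$$
This is a compact subset of $\{d=R\}$. In all the lemmas of this section, $u$ solves \eqref{ibvp}. The letters $C$ and $c$ denote positive constants that may change from line to line.

We first attach to $u$ a function that is analytic whatever $\phi$ is.

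\begin{lemma}\label{h}
There is a function $h\in C(\overline\Om)$ that is positive in $\Om$, zero on $\pa\Om$, constant on $Z$, and has constant Laplacian in $\Om$.
\end{lemma}

\begin{proof}
For $T\ge1$ let $V_T=\int_0^T(\phi(1)-\phi(u))\,dt$. This function is continuous on $\overline\Om$, positive in $\Om$, zero on $\pa\Om$, constant on $Z$, and increasing in $T$. Also $-\Delta V_T=u(\cdot,T)\in(0,1)$.

Fix $p\in\Om$ and put $h_T=V_T/V_T(p)$. By Harnack's inequality the $h_T$ are locally bounded, so any sequence $T_l\to\infty$ has a subsequence along which they converge locally uniformly to some $h\ge0$ with $h(p)=1$. If $V_T(p)\to\infty$, then $h$ is harmonic. Otherwise the $V_T$ are locally bounded, so we may choose the $T_l$ with $u(\cdot,T_l)\to1$ in $L^1_{loc}(\Om)$, and $\Delta h$ is a negative constant. In both cases $h>0$.

Let $B$ be a ball containing $\pa\Om$. The functions $u(\cdot,1)$ and $V_1$ have positive lower bounds on $\Om\cap B$ and on $\Om\cap\pa B$, respectively. The maximum principle gives $h_T\le CV_1$ in $\Om\cap B$ for all $T\ge1$. Hence $h$ tends to zero at $\pa\Om$.
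\end{proof}

For $k\ge1$ we define
$$
W_k=k^2\int_0^\infty e^{-k^2t}\phi(u)\,dt,\qquad F_k=k^2\int_0^\infty e^{-k^2t}\bigl(u-\phi(u)\bigr)\,dt.
$$
Then $W_k$ is constant on $Z$, and
\begin{equation}\label{eqW}
\Delta W_k-k^2W_k=k^2F_k\quad\mbox{in }\Om.
\end{equation}
Interior estimates give $|\nabla u|\le C(t^{-1/2}+d^{-1})$. Thus $F_k$ is locally Lipschitz and $W_k\in C^{2,\alpha}_{loc}(\Om)\cap C(\overline\Om)$.

\begin{lemma}\label{W}
The following assertions hold.
\begin{enumerate}[\rm (1)]
\item $W_k\le Ce^{-kd/2}$ and $|F_k|\le Ce^{-5kd/4}$ in $\Om$.
\item $W_k=e^{-kd+o(k)}$ as $k\to\infty$, uniformly on compact subsets of $\Om$.
\item $|\nabla W_k|\le CkW_k$ on each compact subset of $\Om$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compare $u$ with the solution of \eqref{ibvp} in $B_{d(x)}(x)$, rescale, and apply \eqref{var} to the unit ball. For each $\theta\in(0,1)$ this gives
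\begin{equation}\label{gauss}
u(x,t)\le C_\theta\, e^{-\theta^2d(x)^2/(4t)}\quad\mbox{in }\Om\times(0,\infty).
\end{equation}
We have $|u-\phi(u)|\le Cu^2$, and $k^2t+\alpha^2/(4t)\ge(1-\theta^2)k^2t+\theta k\alpha$ for $\alpha>0$. Therefore
$$
W_k\le C_\theta e^{-\theta^2kd},\qquad |F_k|\le C_\theta e^{-\sqrt2\,\theta^2kd}.
$$
This proves (1) and the upper bound in (2). For the lower bound, use \eqref{var} on the interval $d/(2k)\le t\le d/(2k)+k^{-2}$. Finally $|F_k|\le CW_k$, so (3) follows from \eqref{eqW} by Harnack's inequality and the gradient estimate on balls of radius $c/k$.
\end{proof}

Given $x_0\in Z$, put $r=R/10$, and let $H_k$ solve $\Delta H_k=k^2H_k$ in $B_r(x_0)$ with $H_k=W_k$ on $\pa B_r(x_0)$. By Lemma \ref{W}(1), the maximum principle and the gradient estimate,
\begin{equation}\label{H}
\sup_{B_r(x_0)}|W_k-H_k|+k^{-2}|\nabla(W_k-H_k)(x_0)|\le Ce^{-9kR/8}.
\end{equation}

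The next lemma is a variant of the center of mass argument of \cite{MS1,MS4}.

\begin{lemma}\label{crit}
Let $x_0\in Z$, and suppose that $\nabla W_k(x_0)=0$ for all $k$. Then there are a unit vector $e$ and a constant $C_0$ such that
\begin{equation}\label{thin}
|(x-x_0)\cdot e|\le C_0|x-x_0|^2
\end{equation}
for every $x$ with $d(x)\ge R$.
\end{lemma}

\begin{proof}
Take $x_0=0$. Separation of variables gives $\int_{\pa B_r}yH_k\,dS=m_k\nabla H_k(0)$ with $0<m_k\le Ce^{kr}$. Hence, by \eqref{H},
\begin{equation}\label{moment}
\Bigl|\int_{\pa B_r}y\,W_k(y)\,dS\Bigr|\le Ck^2e^{kr-9kR/8}.
\end{equation}
Let $\Pi=\pa\Om\cap\pa B_R$. On $\pa B_r$ we have $d\ge R-r$, with equality exactly on $(r/R)\Pi$. Suppose that $\Pi$ lies in an open half-space $\{y\cdot e_0>0\}$. Then Lemma \ref{W}(2) yields $\int_{\pa B_r}(y\cdot e_0)W_k\,dS\ge e^{-k(R-r)-o(k)}$, which contradicts \eqref{moment}.

So $0$ lies in the convex hull of $\Pi$, say $\sum\theta_i\xi_i=0$ with $\xi_i\in\Pi$, $\theta_i>0$ and $\sum\theta_i=1$. If $d(x)\ge R$, then $x\cdot\xi_i\le|x|^2/2$ for every $i$, and consequently also $\theta_1\,x\cdot\xi_1\ge-|x|^2/2$. Take $e=\xi_1/R$.
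\end{proof}

We come to the main step.

\begin{lemma}\label{cusp}
Let $x_0\in Z$ and let $G$ be an open set. Suppose that, in some neighborhood of $x_0$, the boundary $\pa G$ is contained in $Z$ and all points of $G$ satisfy \eqref{thin}. Then $x_0\notin\overline G$.
\end{lemma}

\begin{proof}
Take $x_0=0$ and suppose that $0\in\overline G$. We shall build a function that is too small near the tip of $G$, compared with its size farther inside $G$, to be analytic.

\emph{Step 1: the function.} For $\lambda\ge1$ put $w_\lambda=H_{\sqrt\lambda}/W_{\sqrt\lambda}(0)$, so that $\Delta w_\lambda=\lambda w_\lambda$ in $B_r$. By \eqref{H} and Lemma \ref{W},
\begin{equation}\label{wl}
|w_\lambda-1|\le Ce^{-c\sqrt\lambda}\ \mbox{ on }Z\cap B_r,\qquad 0<w_\lambda\le Ce^{C\sqrt\lambda\,\dist(\cdot,\,Z\cap B_r)}\ \mbox{ in }B_r.
\end{equation}
Let $\rho>0$ be small. By moving in the direction $e$, we see that each point of $\overline G\cap\overline{B_\rho}$ is within distance $C\rho^2$ of $Z\cap B_r$.

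Let $X$ be Brownian motion with generator $\Delta$, started at $x\in G\cap B_{\rho/2}$, and let $\tau$ be its exit time from $G\cap B_\rho$. Then $w_\lambda(x)=\mathbb E_x[e^{-\lambda\tau}w_\lambda(X_\tau)]$. If $|X_\tau|<\rho$, then $X_\tau\in Z$. If $|X_\tau|=\rho$, then $w_\lambda(X_\tau)\le Ce^{C\sqrt\lambda\rho^2}$, while comparison with the exit time from $B_{\rho/2}(x)$ gives
$$
\mathbb E_x\bigl[e^{-\lambda\tau};\,|X_\tau|=\rho\bigr]\le Ce^{-\sqrt\lambda\,\rho/4}.
$$
We fix $\rho$ so small that the product of these two bounds decays exponentially in $\sqrt\lambda$. Then $w_\lambda(x)=\mathbb E_x e^{-\lambda\tau}+O(e^{-c\sqrt\lambda})$, uniformly in $x\in G\cap B_{\rho/2}$.

For $k\ge1$ and an integer $j\ge1$, set $\lambda_i=k^2(1+i/j)$ and
$$
\Xi=k^2\sum_{i=0}^j(-1)^i\binom ji\frac{1-w_{\lambda_i}}{\lambda_i}.
$$
Since $(1-\mathbb E_xe^{-\lambda\tau})/\lambda=\int_0^\infty e^{-\lambda t}\,\mathbb P_x(\tau>t)\,dt$, we obtain
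\begin{equation}\label{Xi}
\Xi(x)=\int_0^\infty e^{-t}\bigl(1-e^{-t/j}\bigr)^j\,\mathbb P_x(\tau>t/k^2)\,dt+O(2^je^{-ck})\quad\mbox{in }G\cap B_{\rho/2}.
\end{equation}

\emph{Step 2: an arc in $G$.} Let $h_0$ be the value on $Z$ of the nonconstant analytic function $h$ of Lemma \ref{h}. The set $B_\rho\setminus\{h=h_0\}$ has finitely many components, and they are semianalytic \cite{Lo}. They do not meet $\pa G$, so one of them lies in $G$ and has $0$ in its closure. By the curve selection lemma \cite{Lo}, there is an analytic arc $\chi$ with $\chi(0)=0$ such that $\chi(s)$ lies in that component for small $s>0$.

The function $h(\chi(s))-h_0$ vanishes to finite order at $s=0$. So there is an integer $m\ge2$ with
\begin{equation}\label{ball}
B_{s^m}(\chi(s))\subset G\cap B_\rho\quad\mbox{for small }s>0.
\end{equation}
By rescaling the parameter, we may assume that the holomorphic extension of $\chi$ satisfies $|\chi(z)|\le|z|$ near $z=0$.

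\emph{Step 3: three estimates.} Fix $K>e^2$. For small $s>0$ choose
$$
k=s^{-m},\qquad j=\lceil Ksk\rceil,\qquad f(z)=\Xi(\chi(z)).
$$
As $s\to0$ we have $j\to\infty$ and $j\log k=o(k)$. So the error in \eqref{Xi} is $o(k^{-j})$. We claim that, for $s$ small and with $C_1,C_2>0$ independent of $K$ and $s$,
\begin{equation}\label{three}
f(s)\ge e^{-C_1j},\qquad |f|\le k^{-j}\ \mbox{ on }[0,1/k],\qquad |f(z)|\le e^{C_2j}\ \mbox{ for }z\in\mathbb C,\ |z|\le Ks.
\end{equation}

By \eqref{ball}, $\mathbb P_{\chi(s)}(\tau>t/k^2)\ge e^{-\mu t}$, where $\mu$ is the first Dirichlet eigenvalue of the unit ball. Keeping only $t\ge j$ in \eqref{Xi} gives the first estimate.

Next let $x\in G$ with $|x|\le1/k$. If $\tau>k^{-3}$, then up to time $k^{-3}$ the path either leaves $B_{1/k}(x)$ or stays in the slab $|y\cdot e|\le4C_0k^{-2}$. Both events have probability at most $Ce^{-ck}$. So the range $t\ge1/k$ contributes $O(e^{-ck})$ to \eqref{Xi}. The range $t\le1/k$ contributes at most $\int_0^{1/k}t^j\,dt\le k^{-j-1}$. This gives the second estimate.

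Finally, $w_\lambda(x)\cos(\sqrt\lambda\,x_{N+1})$ is harmonic in $N+1$ variables. A harmonic function bounded by $M$ in a ball of radius $\varrho$ extends holomorphically to the concentric complex ball of radius $c_N\varrho$, with bound $C_NM$. Since $0\in Z$, \eqref{wl} yields $|w_\lambda(\zeta)|\le Ce^{C\sqrt\lambda|\zeta|}$ for $\zeta\in\mathbb C^N$ with $|\zeta|\le c$. Thus $f$ is holomorphic for $|z|\le Ks$, and $|f|\le C2^je^{CKsk}$ there. This gives the third estimate.

\emph{Step 4: conclusion.} Let $g$ be the Green function of $\mathbb C\setminus[0,1/k]$ with pole at infinity. Explicitly, $g=\log|\omega+\sqrt{\omega^2-1}|$ with $\omega=2kz-1$, and so
$$
\log(k|z|)\le g(z)\le\log(k|z|)+2\quad\mbox{for }|z|\ge1/k.
$$
Put $L=\log(Ksk)$; for small $s$ we have $0<L\le\log k$. By \eqref{three} and the maximum principle,
$$
\log|f|\le-j\log k+j\,(C_2+\log k)\,g/L\quad\mbox{for }|z|\le Ks.
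$$
Since $g(s)\le L-(\log K-2)$, it follows that $\log|f(s)|\le j\,(C_2+2-\log K)$. If $\log K>C_1+C_2+2$, this contradicts the first estimate in \eqref{three}.
\end{proof}

Now let $\Sigma\subset Z$ be a closed connected $C^2$ hypersurface, with unit normal field $\nu$ and principal curvatures $\kappa_j$ with respect to $\nu$. For $\sigma=\pm1$ put
$$
\Sigma_\sigma=\{x\in\Sigma:\ x+\sigma R\nu(x)\in\pa\Om\},\qquad P_\sigma=\prod_{j=1}^{N-1}(1-\sigma R\kappa_j).
$$
No ball of radius $R$ centered on $\pa\Om$ meets $\Sigma$. Hence the points of $\pa\Om$ nearest to $x\in\Sigma$ are among $x\pm R\nu(x)$, the closed sets $\Sigma_{\pm1}$ cover $\Sigma$, and all factors of $P_\sigma$ are nonnegative on $\Sigma_\sigma$.

\begin{lemma}\label{amp}
The following assertions hold.
\begin{enumerate}[\rm (1)]
\item If $\Sigma_\sigma\ne\varnothing$, then $P_\sigma>0$ at some point of $\Sigma$.
\item Let $x_0\in\Sigma$. Suppose that, for each $\sigma$ with $x_0\in\Sigma_\sigma$, the point $x_0$ is interior to $\Sigma_\sigma$ in $\Sigma$ and $P_\sigma(x_0)>0$. Then
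\begin{equation}\label{amplitude}
\lim_{k\to\infty}e^{kR}\,W_k(x_0)=C_\phi\sum_{\sigma:\ x_0\in\Sigma_\sigma}\sqrt{P_\sigma(x_0)},
\end{equation}
where $C_\phi>0$ depends only on $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we argue as in \cite[Section 3]{MS4}. By \eqref{bdry}, there is a point $z\notin\overline\Om$ on the side of $\Sigma$ into which $\sigma\nu$ points. Its distance $R_0$ from $\Sigma$ exceeds $R$. At a point of $\Sigma$ nearest to $z$ we have $\sigma\kappa_j\le1/R_0<1/R$ for all $j$. Item (2) is proved in the Appendix.
\end{proof}

\begin{lemma}\label{radial}
If $\Sigma$ is a sphere, and $\Sigma_\sigma=\Sigma$ and $P_\sigma>0$ for some $\sigma$, then $\Om$ is radial.
\end{lemma}

\begin{proof}
Let $\Sigma$ be centered at $0$. The points $x+\sigma R\nu(x)$ form a concentric sphere in $\pa\Om$, and the open shell between the two spheres lies in $\Om$. The function $h$ is constant on both spheres and has constant Laplacian. So $h(x)=\tilde h(|x|)$ in the shell, where $\tilde h$ is a solution on $(0,\infty)$ of the corresponding ordinary differential equation. By analyticity this identity holds in the connected set $\Om\setminus\{0\}$. Since $h>0$ in $\Om$ and $h=0$ on $\pa\Om$, the set $\Om\setminus\{0\}$ is a component of $\{x\ne0:\tilde h(|x|)>0\}$.
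\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{nearest}, $d\ge R$ on $\pa D$, and hence on $\overline D$. Let $E_1,\dots,E_p$ be the components of $\R^N\setminus\overline D$ that meet the compact set $\pa\Om$. Both $\overline{E_i}$ and $\R^N\setminus E_i$ are closed and connected. Since $\R^N$ is unicoherent, $\pa E_i$ is a connected subset of $\pa D$. So each $\pa E_i$ is either contained in $\Gamma$ or disjoint from it.

Take $x\in\Gamma$ and a nearest point $\xi\in\pa\Om$. The ball $B_R(\xi)$ misses $\overline D$, so it lies in one of the $E_i$, say $E_1$. Then $x\in\pa E_1$, and therefore
$$
\Sigma:=\pa E_1\subset\Gamma.
$$
As $\Sigma$ separates $E_1$ from $D$, it has dimension at least $N-1$. For problem \eqref{cauchy} the conclusion now follows from Theorem \ref{localcauchy}.

Let $u$ solve \eqref{ibvp}, and put $G=\R^N\setminus\bigcup_i\overline{E_i}$. Then $D\subset G$, and $\pa G\subset\Gamma$ in a neighborhood of $\Sigma$. Every segment from $G$ to $\pa\Om$ meets $\pa D$, so $d\ge R$ on $G$.

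Let $x_0\in\Sigma$. Since $x_0\in\overline G$, Lemmas \ref{crit} and \ref{cusp} show that $\nabla W_k(x_0)\ne0$ for some $k$. Near $x_0$, the set $Z$ is thus contained in a $C^2$ hypersurface that cuts a neighborhood of $x_0$ into two connected parts. Neither part meets $\pa E_1$ or $\pa G$. As $x_0\in\overline{E_1}\cap\overline G$, one part lies in $E_1$ and the other in $G$. Hence $\Sigma$ is a closed connected $C^2$ hypersurface.

Let $\nu$ point into $E_1$. Since $d\ge R$ on $G$, we have $\Sigma_{-1}=\varnothing$ and $\Sigma_1=\Sigma$. The left-hand side of \eqref{amplitude} does not depend on $x_0$. By Lemma \ref{amp}, $P_1$ is therefore constant on the nonempty open set $\{P_1>0\}$, and by continuity on all of $\Sigma$. Theorem B shows that $\Sigma$ is a sphere, and Lemma \ref{radial} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Some component of $\pa D$ satisfies \eqref{nearest}, so $\Om$ is radial. This proves (II). In case (I), suppose that $\Om=\{r_1<|x|<r_2\}$ with $0<r_1<r_2<\infty$. Since $d=R$ on $\pa D$, we have $D=\{r_1+R<|x|<r_2-R\}$. For problem \eqref{cauchy} this contradicts Theorem \ref{localcauchy}. For problem \eqref{ibvp}, the limit in \eqref{amplitude} is less than $C_\phi$ on the inner sphere of $\pa D$ and greater than $C_\phi$ on the outer one. This is again a contradiction.
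\end{proof}

\section{Proof of Theorem \ref{localibvp}}\label{s3}

We keep the notation of Section \ref{s2}. Since $\phi$ is analytic, each function $f_t=u(\cdot,t)-a(t)$ is analytic in $\Om$ \cite{Fr}, and $Z$ is the set of their common zeros. The zero set of a nontrivial analytic function on a connected analytic manifold is covered by countably many connected analytic submanifolds of codimension one. Consequently, a connected analytic hypersurface $M\subset\Om$ either lies in $Z$ or satisfies $\dim(M\cap Z)\le N-2$.

\begin{lemma}\label{closed}
If $\dim Z>N-2$, then $Z$ contains a closed connected analytic hypersurface.
\end{lemma}

\begin{proof}
The level set of $h$ containing $Z$ is covered by countably many connected analytic hypersurfaces, and one of them must lie in $Z$. Let $Z^*$ be the closure of the union of all pieces of analytic hypersurface contained in $Z$. It is compact and nonempty. It suffices to show that $Z^*$ is an analytic hypersurface near each of its points, which we take to be $0$.

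If $\nabla f_t(0)\ne0$ for some $t$, then near $0$ the set $Z$ lies in a connected analytic hypersurface and contains an open piece of it. So the two coincide near $0$.

Otherwise $\nabla W_k(0)=0$ for all $k$, and by Lemma \ref{crit} the points of $Z$ satisfy \eqref{thin}. Choose $t_0$ with $a'(t_0)\ne0$. The equation gives $\phi'(a(t_0))\Delta f_{t_0}(0)=a'(t_0)$, so we may assume that $\pa_N^2f_{t_0}(0)\ne0$. By the Weierstrass preparation theorem, near $0$ the function $f_{t_0}$ has the same zeros as
$$
\Theta=(x_N-q(x'))^2-g(x'),
$$
where $q$ and $g$ are analytic, $q(0)=0$ and $g=O(|x'|^2)$. If $g\equiv0$, then $Z$ is the graph of $q$ near $0$, and we are done.

Suppose that $g\not\equiv0$. Then $\{\Theta=0,\ g=0\}$ has dimension at most $N-2$. In a small ball, $\{g>0\}$ has finitely many components. Since $0\in Z^*$, there is a component $O$ with $0\in\overline O$ over which one of the two graphs $x_N=q\pm\sqrt g$ lies in $Z$.

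The two graphs over $O$ cannot both lie in $Z$. Indeed, the open region between them would consist of vertical segments whose endpoints satisfy \eqref{thin} and $|x|\le C|x'|$. The region would then satisfy \eqref{thin} with a larger constant, contrary to Lemma \ref{cusp}.

So some $f_t$ vanishes identically on one graph and not on the other. Weierstrass division gives
$$
f_t=Q\,\Theta+\alpha(x')(x_N-q)+\beta(x')
$$
near $0$. We obtain $\alpha^2g=\beta^2$, and $\alpha\not\equiv0$ because otherwise $f_t$ would vanish on both graphs. The ring of convergent power series has unique factorization, so $g=\psi^2$ with $\psi$ analytic near $0$. Thus $\{\Theta=0\}$ is the union of the analytic graphs $x_N=q\pm\psi$ over a small ball. At least one of them lies in $Z$. By Lemma \ref{cusp}, as above, the other does not. Hence $Z^*$ coincides with the first one near $0$.
\end{proof}

We can now prove the theorem. Let $\Sigma$ be given by Lemma \ref{closed}. If $\Sigma_\sigma\neq\varnothing$, the analytic function $P_\sigma$ is not identically zero, by Lemma \ref{amp}(1). So the points at which Lemma \ref{amp}(2) applies form a dense open subset $U$ of $\Sigma$. On $U$, the sum in \eqref{amplitude} equals a constant $c_0>0$.

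Suppose first that some point of $U$ belongs to $\Sigma_\sigma$ but not to $\Sigma_{-\sigma}$. Then $P_\sigma=c_0^2$ near that point, and by analyticity on all of $\Sigma$. The factors of $P_\sigma$ are positive at that point, hence everywhere. By Theorem B, $\Sigma$ is a sphere, and on a sphere $P_{-\sigma}\ne P_\sigma$. Therefore no point of $U$ belongs to $\Sigma_{-\sigma}$ only. Thus $\Sigma_\sigma=\Sigma$, and $\Om$ is radial by Lemma \ref{radial}.

In the remaining case $\Sigma_1=\Sigma_{-1}=\Sigma$. The open set $\{\dist(\cdot,\Sigma)<R\}$ then lies in $\Om$ and has its boundary in $\pa\Om$, so it equals $\Om$. Its points have the form $x+s\nu(x)$ with $x\in\Sigma$ and $|s|<R$, so $d\le R$ in $\Om$. This is \eqref{tube}, and there are points of $\pa\Om$ on both sides of $\Sigma$. If $N=2$, the identity $\sqrt{1-R\kappa_1}+\sqrt{1+R\kappa_1}=c_0$ forces $\kappa_1$ to be constant. Then $\Sigma$ is a circle and $\Om$ is radial. \qed

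\section{Proof of Theorem \ref{localcauchy}}\label{s4}

One of $\Om$ and $\Om^c$ is bounded. If $\Om$ is bounded, we replace $u$ by $1-u$ and $\phi(s)$ by $\phi(1)-\phi(1-s)$. So we may assume that the initial datum is $\chi_E$, with $E$ bounded and of positive measure, and that $\phi'(0)=1$.

Put $v=\phi(u)$ and $b=\phi'(u)$. Then $u_t=\operatorname{div}(b\nabla u)$ and $v_t=b\Delta v$. We apply Aronson's Gaussian upper bound \cite{Ar} and the interior H\"older estimate to the first equation, and Schauder estimates to the second. For $t$ bounded away from zero they give
\begin{equation}\label{decay}
v+|b-1|+\sqrt t\,\bigl(|\nabla v|+|\nabla b|\bigr)+t\,\bigl(|D^2v|+|v_t|+|b_t|\bigr)\le Ct^{-N/2}e^{-c|x|^2/t},
\end{equation}
together with the corresponding scale-invariant H\"older bounds for $D^2v$.

\begin{lemma}\label{sphere}
The set $\Gamma$ lies on a sphere $S$. It has a subset $\Gamma_0$, with $\dim\Gamma_0>N-2$, on which $\nabla v(\cdot,t)$ is normal to $S$ for all $t>T$.
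\end{lemma}

\begin{proof}
As $\mu\to\infty$, the functions $\mu^Nv(\mu x,\mu^2t)$ are precompact in $C^{2,1}_{loc}(\R^N\times(0,\infty))$. Every limit solves the heat equation, obeys the Gaussian bound in \eqref{decay}, and has mass $|E|$ by conservation of mass. So it is $|E|$ times the heat kernel. It follows that, for some $\beta>0$,
\begin{equation}\label{hess}
t^{N/2+1}D^2v(\cdot,t)\to-2\beta I\quad\mbox{locally uniformly as }t\to\infty.
\end{equation}
Fix $x_0\in\Gamma$. For each $x\in\Gamma$, Taylor's formula gives
$$
t^{N/2+1}\nabla v(x_0,t)\cdot(x-x_0)=\beta|x-x_0|^2+o(1).
$$
Divide by the length of the vector $(t^{N/2+1}\nabla v(x_0,t),\beta)$ and let $t\to\infty$ along a suitable sequence. We find $(p,p_0)\ne0$ such that $p\cdot(x-x_0)=p_0|x-x_0|^2$ on $\Gamma$. Since $\Gamma$ is not a point, it lies on a sphere or a hyperplane $S$.

Let $\Gamma_0$ be the set of points of $\Gamma$ at which $\nabla v(\cdot,t)$ is normal to $S$ for all $t>T$. By the implicit function theorem, applied for rational $t$, the set $\Gamma\setminus\Gamma_0$ is covered by countably many $C^1$ manifolds of dimension $N-2$. Thus $\dim\Gamma_0>N-2$. By \eqref{hess}, $v(\cdot,t)$ is strictly concave on any given segment when $t$ is large. So if $S$ were a hyperplane, $\Gamma_0$ could not contain two points.
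\end{proof}

Let $S$ be centered at $0$. Fix two indices $i,j$ and put $z=x_i\pa_jv-x_j\pa_iv$ and $\rho=1/b$. Then $z=0$ on $\Gamma_0\times(T,\infty)$. Difference quotients with respect to rotations show that $z\in W^{2,1}_{p,loc}$ for all $p<\infty$, and that
\begin{equation}\label{z}
\rho z_t-\Delta z=-\rho_tz.
\end{equation}

\begin{lemma}\label{blowdown}
Suppose that $z(\cdot,t_1)\not\equiv0$ for some $t_1>0$. Then there are $t_0>0$, $\mu_l\to\infty$ and $c_l>0$ such that
$$
z_l(y,s)=c_l\,z(\mu_ly,\mu_l^2s-t_0)
$$
converges locally uniformly in $\R^N\times(0,\infty)$ to a caloric function $\hat z$ with $\hat z(\cdot,1)\not\equiv0$.
\end{lemma}

\begin{proof}
Choose $T_1>t_1$ such that $b\le5/4$ for $t\ge T_1$. By \eqref{decay}, if $t_0$ is large, then
\begin{equation}\label{five}
v\le Ce^{-|x|^2/(5(t+t_0))}
\end{equation}
for $t_1/2\le t\le T_1$. The right-hand side is a supersolution of $v_t=b\Delta v$ for $t\ge T_1$. So \eqref{five} holds for all $t\ge t_1/2$.

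Put $y=x/\sqrt{t+t_0}$ and $\tau=\log(t+t_0)$, and write $z(x,t)=\zeta(y,\tau)$ for $t\ge t_1$. Let $\mathcal A=-\Delta-\frac12y\cdot\nabla$. Then \eqref{z} becomes
$$
\rho\zeta_\tau+\mathcal A\zeta=\mathcal F,\qquad \mathcal F=\tfrac12(\rho-1)\,y\cdot\nabla\zeta-e^\tau\rho_t\,\zeta.
$$
By \eqref{decay}, we have $|\mathcal F|\le\varepsilon(|\zeta|+|\nabla\zeta|)$ and $|\rho_\tau|\le\varepsilon$, with $\varepsilon=Ce^{-N\tau/2}$.

In the rest of this proof, integrals are taken with respect to $e^{|y|^2/4}dy$, for which $\mathcal A$ is symmetric. By \eqref{five} and interior estimates, on bounded time intervals the $L^2$ norms of $\zeta$, $\nabla\zeta$, $D^2\zeta$ and $\zeta_\tau$ over unit cylinders are $O(e^{-|y|^2/6})$. This justifies the following computation. As long as $\zeta(\cdot,\tau)\not\equiv0$, set
$$
m=\int\rho\zeta^2,\qquad \Lambda=\frac1m\int|\nabla\zeta|^2,\qquad \psi=\mathcal A\zeta-\Lambda\rho\zeta.
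$$
Then $\int\psi\zeta=0$ and $\zeta_\tau=(\mathcal F-\psi)/\rho-\Lambda\zeta$. Hence
$$
m\Lambda'=2\int\psi\zeta_\tau-\Lambda\int\rho_\tau\zeta^2
\le\frac12\int\frac{\mathcal F^2}\rho+C\varepsilon\Lambda m\le C\varepsilon(1+\Lambda)m.
$$
Since $\varepsilon$ is integrable, $\Lambda$ is bounded. Now
$$
m'=2\int\zeta\mathcal F-2\Lambda m+\int\rho_\tau\zeta^2
$$
gives $|m'|\le Cm$. So $m$ never vanishes, and $\log m$ is Lipschitz.

Take $\mu_l=e^{l/2}$ and $c_l=m(l)^{-1/2}$. The functions $z_l$ are bounded in $L^2_{loc}$. By \eqref{decay} and \eqref{z}, they solve equations whose coefficients tend uniformly, on compact sets, to those of the heat equation. So a subsequence converges locally uniformly to a caloric function $\hat z$. The functions $z_l(\cdot,1)$ satisfy $\int\rho z_l^2=1$ and are bounded in the weighted space $H^1$, which embeds compactly in the weighted $L^2$ \cite{EK}. Therefore $\hat z(\cdot,1)\not\equiv0$.
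\end{proof}

We now show that $z\equiv0$. Suppose not, and let $z_l$ and $\hat z$ be as in Lemma \ref{blowdown}. Put $Q_r=B_r\times(1-r^2,1]$. Since $\hat z(\cdot,1)$ is analytic and nontrivial, there is a non-integer $K>0$ such that $r^{-K}\sup_{Q_r}|\hat z|\to\infty$ as $r\to0$.

Let $r_l$ maximize $r^{-K}\sup_{Q_r}|z_l|$ over $1/\mu_l\le r\le1/2$. The maximum values tend to infinity while the $z_l$ are bounded on $Q_{1/2}$, so $r_l\to0$. Define
$$
\omega_l(y,s)=\frac{z_l(r_ly,\,1+r_l^2s)}{\sup_{Q_{r_l}}|z_l|}.
$$
Then
\begin{equation}\label{growth}
\sup_{B_r\times(-r^2,0]}|\omega_l|\le r^K\quad\mbox{for }\ \frac1{\mu_lr_l}\le r\le\frac1{2r_l},
\end{equation}
with equality for $r=1$. A subsequence converges locally uniformly in $\R^N\times(-\infty,0]$ to a nontrivial caloric function $\omega$ of polynomial growth. By Liouville's theorem, $\omega$ is a polynomial.

If $\mu_lr_l$ were unbounded, we could assume that $\omega$ satisfies the bound in \eqref{growth} for all $r>0$. No nonzero polynomial does so, because $K$ is not an integer. We may therefore assume that $\mu_lr_l\to\ell\in[1,\infty)$. Then $\omega(x/\ell,s)=0$ for all $x\in\Gamma_0$ and $s\le0$.

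The coefficient of the highest power of $s$ in $\omega$ is a nonzero harmonic polynomial that vanishes on $\Gamma_0/\ell$. Since $\dim\Gamma_0>N-2$, it vanishes on the whole sphere $S/\ell$. By the maximum principle it is zero, a contradiction.

Thus $z\equiv0$ for all $i,j$, and $u(\cdot,t)$ is radially symmetric for each $t>0$. Letting $t\to0^+$, we see that $\chi_\Om$ is radially symmetric almost everywhere. By \eqref{bdry}, $\Om$ is the interior of the support of $\chi_\Om$. Hence $\Om$ is radial, with the same center as $S$. \qed

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}

We prove Lemma \ref{amp}(2). Asymptotic formulas with the same curvature factor, for integrals of the solution over spheres or balls, are in \cite{MS1,MS3}. Here we need the value at the center. Take $x_0=0$, and put $n=N-1$ and $B=B_R(0)$.

\medskip\noindent\emph{The half-space profile.} Let $w(s)$ and $f(s)$ be the functions $W_1$ and $F_1$ for a half-space, where $s$ is the distance from its boundary. For the half-space we have $W_k=w(ks)$, and the proof of Lemma \ref{W} applies. So $w''-w=f$, $|f|\le Ce^{-5s/4}$, and $w=e^{-s+o(s)}$ as $s\to\infty$.

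The function $\int_0^\infty f(s+\varsigma)\sinh\varsigma\,d\varsigma$ solves the same equation as $w$ and is $O(e^{-5s/4})$. Since $w$ is bounded, it follows that
\begin{equation}\label{profile}
w(s)-\int_0^\infty f(s+\varsigma)\sinh\varsigma\,d\varsigma=C_\phi e^{-s}
\end{equation}
for some constant $C_\phi$. The lower bound for $w$ shows that $C_\phi>0$.

\medskip\noindent\emph{The contact points.} The sphere $\pa B$ meets $\pa\Om$ exactly at the points $\xi=\sigma R\nu(0)$ with $0\in\Sigma_\sigma$. Fix one of them. Since $P_\sigma(0)>0$, the map $(x,s)\mapsto x+\sigma s\nu(x)$ is a local diffeomorphism near $(0,R)$. The image of $\{s=R\}$ is a hypersurface $\gamma\subset\pa\Om$. It has a $C^1$ normal, so it is of class $C^2$. The image of $\{s<R\}$ lies in $\Om$. Hence $d=\dist(\cdot,\gamma)$ on that side of $\gamma$ near $\xi$. The principal curvatures $\hat\kappa_j$ of $\gamma$ at $\xi$, with respect to the normal pointing into $B$, satisfy
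$$
1-R\hat\kappa_j=(1-\sigma R\kappa_j(0))^{-1}.
$$

For $y\in\overline B\setminus\{0\}$ let $y^*=Ry/|y|$. When $y^*$ is near $\xi$, let $\eta\in\R^n$ be its tangential component in principal coordinates. Set $|y|=R-\varsigma/k$ and $\eta=\zeta/\sqrt k$, with $\varsigma\ge0$ and $\zeta$ fixed. As $k\to\infty$,
$$
k\,d(y)\to\varsigma+Q_\sigma(\zeta),\qquad Q_\sigma(\zeta)=\frac12\sum_{j=1}^n\Bigl(\frac1R-\hat\kappa_j\Bigr)\zeta_j^2.
$$

Rescale $u$ by the factor $k$ in space and $k^2$ in time, about the point of $\gamma$ nearest to $y$. By the interior and boundary H\"older estimates, the rescaled solutions are locally precompact for $t>0$. Every limit solves the equation in a half-space with boundary value $1$, and has initial value $0$ by \eqref{gauss}. By uniqueness it is the half-space solution. Therefore
\begin{equation}\label{limits}
W_k(y)\to w(\varsigma+Q_\sigma(\zeta)),\qquad F_k(y)\to f(\varsigma+Q_\sigma(\zeta)).
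\end{equation}

We also record some lower bounds for $d$. We have $d(y^*)\ge c|\eta|^2$ near each contact point, and $d(y^*)\ge c$ away from them. Moreover $d(y)\ge R-|y|$ and $d(y)\ge d(y^*)-(R-|y|)$, so that
\begin{equation}\label{dom}
\tfrac54\,d(y)\ge\tfrac98\,(R-|y|)+\tfrac1{16}\,d(y^*).
\end{equation}

\medskip\noindent\emph{Green's formula.} Let $\mathcal G_k(|y|)$ be the Green function of $k^2-\Delta$ in $B$ with pole at $0$. By \eqref{eqW},
\begin{equation}\label{green}
W_k(0)=-\mathcal G_k'(R)\int_{\pa B}W_k\,dS-k^2\int_B\mathcal G_kF_k\,dy.
\end{equation}
We have $\mathcal G_k(r)=K_k(r)-K_k(R)I_k(r)/I_k(R)$, where $K_k$ is the decaying fundamental solution and $I_k$ is the regular radial solution. Put $A_k=(k/(2\pi R))^{n/2}e^{-kR}$. The asymptotics of the modified Bessel functions give
$$
-\mathcal G_k'(R)\sim A_k,\qquad k\,\mathcal G_k(R-\varsigma/k)\sim A_k\sinh\varsigma,
$$
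and $0\le k\,\mathcal G_k(r)\le CA_ke^{k(R-r)}$ for $R/2\le r\le R$.

By Lemma \ref{W}(1), the ball $B_{R/2}$ contributes $O(k^Ce^{-9kR/8})$ to \eqref{green}. By Lemma \ref{W}(1) and \eqref{dom}, the points with $y^*$ away from the contact points contribute $O(e^{-kR-ck})$. Near each contact point, the same bounds allow us to use dominated convergence in the variables $(\varsigma,\zeta)$. From \eqref{limits} and \eqref{profile} we obtain
\begin{align*}
\lim_{k\to\infty}e^{kR}W_k(0)
&=(2\pi R)^{-n/2}\sum_\sigma\int_{\R^n}\Bigl[w(Q_\sigma)-\int_0^\infty f(Q_\sigma+\varsigma)\sinh\varsigma\,d\varsigma\Bigr]d\zeta\\
&=C_\phi\,(2\pi R)^{-n/2}\sum_\sigma\int_{\R^n}e^{-Q_\sigma}\,d\zeta
=C_\phi\sum_\sigma\sqrt{P_\sigma(0)},
\end{align*}
where the sums run over those $\sigma$ with $0\in\Sigma_\sigma$. This is \eqref{amplitude}. \qed

\end{document}
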